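\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{Definition}{Definition}
\theoremstyle{remark}
\newtheorem*{Remark}{Remark}
\newtheorem*{Example}{Example}

\newcommand\cB{\mathcal B}
\newcommand\cH{\mathcal H}
\newcommand\cK{\mathcal K}
\newcommand\cP{\mathcal P}
\newcommand\cR{\mathcal R}
\newcommand\cS{\mathcal S}
\newcommand\C{\mathbb C}
\newcommand\E{\mathbb E}
\newcommand\tr{\operatorname{Tr}}
\newcommand\Cov{\operatorname{Cov}}
\newcommand\Fd{F_{\mathrm{dec}}}
\newcommand\db{\bar\partial}

\begin{document}

\title[Maps preserving transition probabilities on average]{Maps on quantum states preserving transition probabilities on average}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
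We prove a statistical form of Wigner's theorem. Encode the pure states of a $d$-level system into $o(\sqrt d)$ qubits by an arbitrary measurable map. We show that the best linear cross-entropy score that a measurement can obtain from the encoding is asymptotically equal to the best fidelity with which the state, or its complex conjugate, can be recovered. The range $\sqrt d$ is optimal up to a logarithm. For maps of a system into itself, we determine the exact asymptotic trade-off between the score and the fidelity with a single unitary or antiunitary conjugation. In particular, a measure-preserving map whose effect on a Bregman or Jensen divergence retains any positive correlation overlaps with such a conjugation, with a bound independent of the dimension.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivations and overview of the literature}

By Wigner's theorem, a transformation of the pure states which leaves all transition probabilities unchanged comes from a unitary or antiunitary operator \cite{barg,geher}. This fact underlies the descriptions of the maps preserving the relative entropy \cite{mol}, the quantum $f$-divergences \cite{mns}, and the Bregman and Jensen divergences \cite{vir}. All these results assume an exact identity for every pair of states.

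It is natural to ask how much of this assumption is needed. Cuesta and Wolf \cite{cw} considered maps which preserve every transition probability up to $\varepsilon$. They found a linear approximation with error $4d\sqrt\varepsilon$ in dimension $d$, and proved that the dependence on $d$ cannot be removed. See also \cite{cuesta}, and \cite{looi} for the Bures and trace metrics. Robust Wigner theorems for finite sets of states are used to certify prepare-and-measure devices \cite{mo,npva}. There the statistics must be close to the ideal ones, and the device must have the correct dimension.

Experiments on large systems give much weaker information. The linear cross-entropy benchmark \cite{arute} records a single number, the covariance between the ideal and the observed probabilities on random inputs, and its value is usually far from the ideal one. It is interpreted as a fidelity, but this interpretation depends on a noise model \cite{gao}. In the distributed version of the benchmark, one party prepares a random state and another measures it in a random basis. Kretschmer et al.\ \cite{dxhog} proved that a classical message must then have length exponential in the number of qubits to reach a constant score. Kretschmer \cite{tsir} proved that beating the ideal score takes exponentially many queries to an oracle preparing the state. These theorems bound the score, but they do not describe the strategies which attain it.

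\subsection{Goals}

We show that this one covariance already forces the conclusion of Wigner's theorem, to an extent that we compute. We assume no linearity, continuity or bijectivity. The covariance may be any positive constant, and the target system may have exponentially more qubits than the original one. To the best of our knowledge, no result of this kind was known, even for maps of a system into itself. The spirit is that of the inverse theorem of Gowers and Hatami for approximate representations \cite{gh}, although the proof is different.

Our hypothesis concerns fluctuations on the scale $1/d$ of a typical transition probability, and our conclusion holds in the mean. Hence there is no conflict with the counterexample of \cite{cw}.

Two steps of the proof have precedents. Splitting a Gaussian quadratic form into a block matrix, its partial transpose and a remainder goes back to Haagerup and Pisier \cite{hp}. Lemma \ref{one} is related to the identity of Berta, Coles and Wehner \cite{bcw} between pretty good guessing and pretty good recovery. We need to compare the optimal quantities, with constant one, for a state and its conjugate simultaneously.

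\subsection{Basic notions and notations}

We fix $\cH=\C^d$ and a Hilbert space $\cK$ of finite dimension $m$, where $d,m\ge2$. We write $\cB(\cK)$ for the operators on $\cK$, $\cS(\cK)$ for the density operators, and $\cP_1(\cH)$ for the rank-one projections on $\cH$. The operator norm is $\|\cdot\|$ and the Hilbert--Schmidt norm is $\|\cdot\|_2$. The letter $C$ denotes absolute constants, which may change from line to line.

Throughout, $P$ and $Q$ are independent and uniformly distributed on $\cP_1(\cH)$. We use the standard formulas
\begin{equation}\label{mom1}
\E\,\tr(MQ)\,Q=\frac{M+(\tr M)I}{d(d+1)},\qquad
\operatorname{Var}(\tr PQ)=\frac{d-1}{d^2(d+1)},
\end{equation}
and, for a uniformly distributed unit vector $z$ and a complex matrix $M$,
\begin{equation}\label{mom2}
\E\Big|z^*Mz-\frac{\tr M}{d}\Big|^2\le\frac{\|M\|_2^2}{d^2},\qquad
\E\,|z^TMz|^2\le\frac{2\|M\|_2^2}{d^2}.
\end{equation}

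\subsection{Encodings, tests and the score}

\begin{Definition}
An \emph{encoding} is a measurable map $\phi:\cP_1(\cH)\to\cS(\cK)$. A \emph{test} is a measurable map $\psi:\cP_1(\cH)\to\cB(\cK)$ with $0\le\psi(Q)\le I$ and $\E\,\psi(Q)=I/d$. Their \emph{score} is
$$
s(\phi,\psi)=d^2\Cov\big(\tr PQ,\ \tr\phi(P)\psi(Q)\big).
$$
\end{Definition}

Equivalently, $s(\phi,\psi)=d^2\,\E[\tr PQ\cdot\tr\phi(P)\psi(Q)]-1$. The identity maps have score $(d-1)/(d+1)$.

\begin{Example}
Let $\cK=\cH$. The mean of $\tr\phi(P)\phi(Q)$ is $\tr(\E\phi(P))^2$, which equals $1/d$ exactly when $\E\phi(P)=I/d$. So an encoding which preserves the mean transition probability is also a test. If $\phi$ is a measure-preserving map of $\cP_1(\cH)$, then $\frac{d+1}{d-1}s(\phi,\phi)$ is the correlation coefficient of $\tr PQ$ and $\tr\phi(P)\phi(Q)$.
\end{Example}

\begin{Example}
In the distributed cross-entropy benchmark, Alice receives $P$ and sends Bob the state $\phi(P)$. They share no entanglement. Bob receives the projections $Q_1,\dots,Q_d$ of a uniformly random orthonormal basis. He performs a measurement $(M_1,\dots,M_d)$ of his choice, depending on the basis, and reports its outcome $i$. The value of the benchmark is $d\,\E\tr PQ_i-1$. This is $s(\phi,\psi)$ for the test $\psi(Q)=\E[M_J\mid Q_J=Q]$, where $J$ is an independent uniform index.
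\end{Example}

\subsection{Decoders and fidelities}

\begin{Definition}
A \emph{decoder} is a map $\Lambda:\cB(\cH)\to\cB(\cK)$ of the form $\Lambda(M)=\Lambda_1(M)+\Lambda_2(M^T)$, where $\Lambda_1,\Lambda_2$ are completely positive and $\Lambda(I)=I$. We put
$$
\Fd(\phi)=\max_\Lambda\,\E\tr\phi(P)\Lambda(P).
$$
If $\cK=\cH$, we also put
$$
F(\phi)=\max_U\,\E\tr\phi(P)UPU^*,
$$
where $U$ runs over the unitary and antiunitary operators.
\end{Definition}

The adjoints of $\Lambda_1$ and $\Lambda_2$ form a quantum instrument with two outcomes. Thus $\Fd$ is the best mean fidelity of a physical operation which tries to return either $P$ or its complex conjugate, and announces which. Averaging over $U$ shows that $F(\phi)\ge1/d$.

A decoder restricts to a test, which Bob realizes by taking $M_i=\Lambda(Q_i)$. By \eqref{mom1},
\begin{equation}\label{easy}
s(\phi,\Lambda)=\frac{d\,\E\tr\phi(P)\Lambda(P)-1}{d+1}.
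\end{equation}

\subsection{Bregman and Jensen divergences}\label{div}

Let $f$ be strictly convex and continuous on $[0,\infty)$, and differentiable on $(0,\infty)$. Its Bregman and Jensen divergences are
\begin{align*}
H_f(A,B)&=\tr\big(f(A)-f(B)-f'(B)(A-B)\big),\\
J_f(A,B)&=\tr\Big(\frac{f(A)+f(B)}2-f\Big(\frac{A+B}2\Big)\Big).
\end{align*}
Put $P_t=tP+(1-t)I/d$ for $0<t<1$. We also allow $t=1$ if $f'(0)$ is finite. With $p=\tr PQ$, the computations of \cite{vir} give
\begin{align}
H_f(P_t,Q_t)&=t\Big(f'\big(t+\tfrac{1-t}d\big)-f'\big(\tfrac{1-t}d\big)\Big)(1-p),\label{breg}\\
J_f(P,Q)&=f(0)+f(1)-f\Big(\frac{1+\sqrt p}2\Big)-f\Big(\frac{1-\sqrt p}2\Big).\label{jen}
\end{align}

\section{The main results}

By \eqref{easy}, an encoding which can be decoded has a large score. Our main theorem states that there is no other way to obtain a large score.

\begin{theorem}\label{main}
Assume that $\log m\le\sqrt d$. For every test $\psi$ there is a decoder $\Lambda$ such that
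$$
s(\phi,\psi)\le\E\tr\phi(P)\Lambda(P)+C\Big(\frac{\log m}{\sqrt d}\Big)^{1/3}
$$
for every encoding $\phi$. Consequently,
$$
\Big|\sup_\psi s(\phi,\psi)-\Fd(\phi)\Big|\le C\Big(\frac{\log m}{\sqrt d}\Big)^{1/3}.
$$
On the other hand, for $m=d^{\lceil\sqrt d\,\rceil}$ there are $\phi$ and $\psi$ with $s(\phi,\psi)\ge2-1/e-o(1)$ as $d\to\infty$.
\end{theorem}

For an $n$-qubit state, this says that no message of $o(2^{n/2})$ qubits beats the ideal score by a constant. It also says that a score $s$ certifies a recoverable fidelity of at least $s-o(1)$, with no noise model.

When $\cK=\cH$, we can replace the decoder by a single Wigner symmetry. For $0<p\le1$, define
$$
\Theta(p)=\max\Big\{\sum_ir_i^2:\ 0\le r_i\le p,\ \sum_ir_i\le1\Big\}
=\lfloor1/p\rfloor p^2+\big(1-\lfloor1/p\rfloor p\big)^2.
$$
This function is continuous and strictly increasing. It satisfies $\Theta(p)\le p$, with equality when $1/p$ is an integer.

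\begin{theorem}\label{wig}
Let $\cK=\cH$. For every encoding $\phi$ and every test $\psi$,
$$
s(\phi,\psi)\le\Theta\big(\sqrt{F(\phi)}\big)+C(\log d)^{1/3}d^{-1/6}.
$$
The function $\Theta$ is optimal at every point. Namely, for each $0<p\le1$ there are measurable maps $\phi_d:\cP_1(\C^d)\to\cP_1(\C^d)$ with $\E\phi_d(P)=I/d$ such that $F(\phi_d)\to p^2$ and $s(\phi_d,\phi_d)\to\Theta(p)$.
\end{theorem}

So, asymptotically, $F\ge s^2$ always holds, and $F\ge s-(1-s)^2$ holds for $s\ge1/2$. The next statement is uniform in the dimension.

\begin{corollary}\label{unif}
Let $\cK=\cH$ and $r=\frac{d+1}{d-1}s(\phi,\psi)$. Then $r\le1$ and $r\le CF(\phi)^{1/7}$. For every $\varepsilon>0$ there is a $\delta>0$, independent of $d$, such that $r\ge1-\delta$ implies $F(\phi)\ge1-\varepsilon$.
\end{corollary}

\begin{corollary}\label{divcor}
Let $\phi$ be a measure-preserving map of $\cP_1(\cH)$ into itself. Let $D(P,Q)$ be either $H_f(P_t,Q_t)$ or $J_f(P,Q)$. In the second case assume that $f$ is $C^4$ near $1/2$ and $f''(1/2)>0$. Then the correlation coefficient $\varrho$ of $D(P,Q)$ and $D(\phi(P),\phi(Q))$ satisfies
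$$
\varrho\le\Theta\big(\sqrt{F(\phi)}\big)+C_f(\log d)^{1/3}d^{-1/6}
\qquad\text{and}\qquad
\varrho\le C_fF(\phi)^{1/7},
$$
where $C_f$ depends only on $f$.
\end{corollary}

The choice $f(x)=x\log x$ covers Umegaki's relative entropy and the quantum Jensen--Shannon divergence. We do not claim that the exponents $1/3$, $1/6$ and $1/7$ are optimal.

\section{Proofs}

\begin{Remark}
We view an operator $X$ on $\C^d\otimes\cK$ as a block matrix $[X_{jl}]$, and write
$$
X(z)=\sum_{j,l}\bar z_jz_lX_{jl},\qquad X^\Gamma=[X_{lj}],\qquad \tr_1X=\sum_jX_{jj}.
$$
If $X\ge0$, then
\begin{equation}\label{pt}
\|X^\Gamma\|\le\|\tr_1X\|.
\end{equation}
Indeed, for $X=ww^*$ we have
$$
|y^*X^\Gamma y|=\Big|\sum_{j,l}(y_j^*w_l)(w_j^*y_l)\Big|\le\sum_{j,l}|y_j^*w_l|^2=y^*(I\otimes\tr_1X)y,
$$
and the general case follows by summation. By Choi's theorem, the decoders are exactly the linear maps given by
\begin{equation}\label{choi}
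\Lambda(zz^*)=X(z)+Y(\bar z),\qquad X,Y\ge0,\quad\tr_1(X+Y)=I.
\end{equation}
In particular, they form a compact convex set.
\end{Remark}

\subsection{The proof of Theorem \ref{main}}

Fix a test $\psi$, put $Q'=Q-I/d$, and define a linear map $T:\cB(\cH)\to\cB(\cK)$ by
$$
T(M)=d^2\,\E\,\tr(MQ')\,\psi(Q).
$$
Then $s(\phi,\psi)=\E\tr\phi(P)T(P)$ for every $\phi$. Moreover, $T(P)\ge-I$ for every $P$.

We first treat two positive block matrices of small trace. Next we reduce polynomial encodings to that case. Finally, a minimax argument passes from polynomial encodings to arbitrary ones.

Let $g$ and $h$ be independent Gaussian vectors in $\C^d$ with density $\pi^{-d}e^{-|z|^2}$. We realize $Q$ as $hh^*/|h|^2$ and write $B=\psi(Q)$. Note that $|h|$ is independent of $Q$.

\begin{lemma}\label{one}
Let $A_1,A_2$ be positive operators on $\C^d\otimes\cK$ with $\tr(A_1+A_2)\le\kappa$, where $0<\kappa\le6\sqrt d$. Put $\eta=(\kappa^2/d)^{1/4}$ and
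$$
\mu=\frac1d\max\big\{\tr XA_1+\tr YA_2:\ X,Y\ge0,\ \tr_1(X+Y)=I\big\}.
$$
Then
$$
\E\tr B\big(A_1(h)+A_2(\bar h)\big)\le\mu+C(1+\mu)\eta.
$$
\end{lemma}

\begin{proof}
The semidefinite program defining $\mu$ and its dual are both strictly feasible. By duality, used as in \cite{krs}, there is a $\tau_0\ge0$ on $\cK$ with $A_1,A_2\le I\otimes\tau_0$ and $\tr\tau_0=d\mu$. Put
$$
t=\eta/\sqrt d\le2,\qquad \tau=\tau_0+t^{-1}\tr_1(A_1+A_2).
$$
Let $Z_i=(I\otimes\tau)^{-1/2}A_i(I\otimes\tau)^{-1/2}$, with the inverse taken on the support, and let $S=\tr_1(Z_1+Z_2)$. Then
$$
0\le Z_i\le I,\qquad 0\le S\le tI,\qquad\tr\tau S\le\kappa.
$$
The random operator $\xi=\tau^{1/2}B^{1/2}$ satisfies
$$
\xi\xi^*\le\tau,\qquad \nu:=\E\|\xi\|_2^2=\frac{\tr\tau}d\le\mu+\eta.
$$
We may assume that $\nu>0$. Define $V:\cK\to(\C^d\otimes\cK)^{\oplus2}$ by
$$
V=\big(Z_1^{1/2}(h\otimes I),\ Z_2^{1/2}(\bar h\otimes I)\big).
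$$
The quantity to be estimated is $a^2:=\E\|V\xi\|_2^2$.

Let $Z=Z_1\oplus Z_2\le I$, $\Delta=VV^*-Z$ and $b^2=\E\|\Delta V\xi\|_2^2$. We have $(V^*V)^2\le V^*V+V^*\Delta V$. Applying the Cauchy--Schwarz inequality twice, we get
$$
a^4\le\nu\,\E\|V^*V\xi\|_2^2\le\nu(a^2+ab).
$$
If $a>\sqrt\nu$, this gives $2\nu(a-\sqrt\nu)\le a(a^2-\nu)\le\nu b$. So in every case
\begin{equation}\label{ab}
a\le\sqrt\nu+b/2.
\end{equation}

To estimate $b$, write $V=\sum_\alpha\gamma_\alpha V_\alpha$, where $\alpha\in\{1,2\}\times\{1,\dots,d\}$, $\gamma_{1j}=h_j$ and $\gamma_{2j}=\bar h_j$. The $\gamma_\alpha$ are orthonormal in $L^2$, and
$$
\sum_\alpha V_\alpha V_\alpha^*=Z,\qquad\sum_\alpha V_\alpha^*V_\alpha=S.
$$
Let $\alpha'$ be the index with $\gamma_{\alpha'}=\bar\gamma_\alpha$. Wick's formula \cite[Chapter 3]{janson} reads
$$
\gamma_\alpha\bar\gamma_\beta\gamma_\epsilon
=\ :\!\gamma_\alpha\bar\gamma_\beta\gamma_\epsilon\!:
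+\,\delta_{\alpha\beta}\gamma_\epsilon+\delta_{\beta\epsilon}\gamma_\alpha+\delta_{\epsilon\alpha'}\bar\gamma_\beta.
$$
Substitute this into $VV^*V$. The second term produces $ZV$, so $\Delta V=W+VS+L$, where
\begin{align*}
W&=\sum_{\alpha,\beta,\epsilon}:\!\gamma_\alpha\bar\gamma_\beta\gamma_\epsilon\!:V_\alpha V_\beta^*V_\epsilon,\\
L&=\sum_{\alpha,\beta}\bar\gamma_\beta V_\alpha V_\beta^*V_{\alpha'}
=\big(Z_1^{1/2}Z_2^\Gamma(h\otimes I),\ Z_2^{1/2}Z_1^\Gamma(\bar h\otimes I)\big).
\end{align*}

The squared $L^2$ norm of a cubic Wick polynomial is $3!$ times the squared norm of its symmetrized coefficient array. Symmetrization does not increase that norm, so
$$
\E\,W^*W\le6\sum_{\alpha,\beta,\epsilon}V_\epsilon^*V_\beta V_\alpha^*V_\alpha V_\beta^*V_\epsilon
\le6t\sum_\epsilon V_\epsilon^*ZV_\epsilon\le6tS.
$$
Using $\xi\xi^*\le\tau$ and $t\kappa=\eta^3$, we obtain
$$
\E\|W\xi\|_2^2\le6t\tr\tau S\le6\eta^3,\qquad
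\E\|VS\xi\|_2^2\le\tr\tau S^3\le2\eta^3.
$$
For the last term, \eqref{pt} gives $\|L\|^2\le2t^2|h|^2$. Since $|h|$ is independent of $\xi$,
$$
\E\|L\xi\|_2^2\le2t^2d\,\nu=2\eta^2\nu.
$$
Now \eqref{ab} yields $a\le(1+\eta)\sqrt{\mu+\eta}+2\eta^{3/2}$. As $\eta\le\sqrt6$, squaring proves the lemma.
\end{proof}

Let $\partial_j=\partial/\partial z_j$ and $\db_j=\partial/\partial\bar z_j$. On polynomials, their adjoints in the Gaussian $L^2$ space are
$$
\partial_j^*=z_j-\db_j,\qquad\db_j^*=\bar z_j-\partial_j.
$$
The self-adjoint operator $\sum_j\partial_j^*\partial_j$ sends $z^\alpha\bar z^\beta$ to $|\alpha|z^\alpha\bar z^\beta$ plus terms of lower degree. Hence every Hilbert space valued polynomial $u$ of degree at most $k$ in $z$ satisfies
\begin{equation}\label{bern}
\sum_j\E\|\partial_ju(g)\|^2\le k\,\E\|u(g)\|^2.
\end{equation}
The same holds with $\db_j$ and the degree in $\bar z$.

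Let $\cR_k$ be the set of functions $R(z)=v(z)v(z)^*$, where $v$ is a matrix-valued polynomial with $m$ rows and any number of columns, homogeneous of degree $k$ in $z$ and of degree $k$ in $\bar z$. Concatenating columns shows that $\cR_k$ is a convex cone. For a unit vector $z$, the value $R(z)$ depends only on $zz^*$, so we may write $R(P)$.

\begin{lemma}\label{poly}
Let $1\le k\le3\sqrt d$. For every $R\in\cR_k$ there is a decoder $\Lambda$ such that
$$
\E\tr R(P)\big(T(P)-\Lambda(P)\big)\le\delta_k\,\E\tr R(P),\qquad\delta_k=C(k^2/d)^{1/4}.
$$
\end{lemma}

\begin{proof}
Normalize $R=vv^*$ so that $\E\tr R(g)=1$. In this proof, $v$ and its derivatives are evaluated at $g$. By homogeneity and $\E|g|^{4k+2}=(d+2k)\,\E|g|^{4k}$, every linear map $M$ satisfies
$$
\frac1d\,\E\tr R(g)M(gg^*)=\Big(1+\frac{2k}d\Big)\frac{\E\tr R(P)M(P)}{\E\tr R(P)}.
$$
It is therefore enough to find a decoder with $\Sigma\le\Phi+C(k^2/d)^{1/4}$, where
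$$
\Sigma=\frac1d\,\E\tr R(g)T(gg^*),\qquad\Phi=\frac1d\,\E\tr R(g)\Lambda(gg^*).
$$
The same identity shows that $\Phi\le1+2k/d\le C$ for every decoder.

Define positive block matrices by
$$
(A_1)_{jl}=\E\,\db_jv\,(\db_lv)^*,\qquad(A_2)_{jl}=\E\,\partial_jv\,(\partial_lv)^*.
$$
By \eqref{bern}, $\tr(A_1+A_2)\le2k$. Let $\mu$ be the associated number in Lemma \ref{one}.

We first compare $\Sigma$ with $\mu$. Gaussian integration by parts gives
$$
\E\,\bar g_jg_lR(g)=\delta_{jl}\,\E R(g)+\E\,\partial_j\db_lR(g).
$$
Fix $Q=qq^*$ and put $D_Qv=\sum_{j,l}Q'_{jl}\partial_j\db_lv$. Since $\tr Q'=0$, the Leibniz rule yields
\begin{align*}
\E_g\,(g^*Q'g)R(g)={}&A_1(q)+A_2(\bar q)-\tfrac1d\tr_1(A_1+A_2)\\
&+\E_g\big((D_Qv)v^*+v(D_Qv)^*\big).
\end{align*}
Multiply by $dB$, take the trace and average over $Q$. The term containing $\tr_1$ has a nonpositive contribution, so
$$
\Sigma\le\E\tr B\big(A_1(h)+A_2(\bar h)\big)+2d\,\big|\E\tr v^*BD_Qv\big|.
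$$
We have $\E\tr v^*Bv=1/d$. By \eqref{mom2} and two applications of \eqref{bern},
$$
\E\|D_Qv\|_2^2\le\frac1{d^2}\sum_{j,l}\E\|\partial_j\db_lv\|_2^2\le\frac{k^2}{d^2}.
$$
The Cauchy--Schwarz inequality, the bound $B\le I$ and Lemma \ref{one} now give
\begin{equation}\label{sigma}
\Sigma\le\mu+C(1+\mu)(k^2/d)^{1/4}+2k/\sqrt d.
\end{equation}

Next we compare $\mu$ with $\Phi$. Let $X,Y$ attain the maximum defining $\mu$, and let $\Lambda$ be the decoder \eqref{choi}. Write $X$ as a sum of operators $ww^*$. For one of them, put $f_l=w_l^*v$. With norms in the Gaussian $L^2$ space,
$$
w^*A_1w=\Big\|\sum_l\db_lf_l\Big\|^2,\qquad
\E\tr R(g)\,(ww^*)(g)=\Big\|\sum_lz_lf_l\Big\|^2.
$$
The difference of the two sums is $u=\sum_l\partial_l^*f_l$, which has degree at most $k+1$ in $z$. By \eqref{bern},
$$
\|u\|^2=\sum_l\langle\partial_lu,f_l\rangle\le\sqrt{k+1}\,\|u\|\Big(\sum_l\|f_l\|^2\Big)^{1/2}.
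$$
Thus
$$
\|u\|^2\le(k+1)\tr\big(\E R(g)\cdot\tr_1ww^*\big).
$$
The same argument, with $z$ and $\bar z$ interchanged, applies to $A_2$ and the rank-one summands of $Y$. Apply Minkowski's inequality to all these summands together. Since $\tr_1(X+Y)=I$, we get
$$
\sqrt{d\mu}\le\sqrt{d\Phi}+\sqrt{k+1}.
$$
Hence $\mu\le\Phi+C\sqrt{k/d}$. Together with \eqref{sigma}, this proves the lemma.
\end{proof}

\begin{claim}\label{minimax}
For $1\le k\le3\sqrt d$ there is a decoder $\Lambda$ such that, for every encoding $\phi$,
$$
s(\phi,\psi)-\E\tr\phi(P)\Lambda(P)\le m^{1/(2k+1)}(2+\delta_k)-2.
$$
\end{claim}

\begin{proof}
The elements of $\cR_k$ with $\E\tr R(P)=1$ form a convex subset of a finite-dimensional space. The decoders form a compact convex set, and the left-hand side in Lemma \ref{poly} is affine in each of $R$ and $\Lambda$. By the minimax theorem \cite{sion}, one decoder $\Lambda$ satisfies that lemma for all $R\in\cR_k$ simultaneously.

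For this decoder, put
$$
G(z)=T(zz^*)-\Lambda(zz^*)+2|z|^2I.
$$
Since $T(P)\ge-I$ and $\Lambda(P)\le I$, we have $G\ge0$. The choice $v=G^k$ shows that $G^{2k}\in\cR_k$. Let $M_n=m^{-1}\E\tr G(P)^n$. Lemma \ref{poly} with $R=G^{2k}$ and H\"older's inequality give
$$
M_{2k+1}\le(2+\delta_k)M_{2k}\le(2+\delta_k)M_{2k+1}^{2k/(2k+1)}.
$$
Therefore
$$
\E\|G(P)\|\le(mM_{2k+1})^{1/(2k+1)}\le m^{1/(2k+1)}(2+\delta_k).
$$
The left-hand side of the claim equals $\E\tr\phi(P)G(P)-2$, which is at most $\E\|G(P)\|-2$.
\end{proof}

Let $\lambda=\log m/\sqrt d\le1$ and $k=\lceil\lambda^{2/3}\sqrt d\,\rceil$. Since $\lambda^{2/3}\sqrt d\ge(\log2)^{2/3}>1/2$, we have $k\le3\lambda^{2/3}\sqrt d$. Hence
$$
\delta_k\le C\lambda^{1/3},\qquad\frac{\log m}{2k+1}\le\lambda^{1/3}.
$$
Claim \ref{minimax} now proves the first assertion of the theorem. The second follows from the first and \eqref{easy}.

For the last assertion, let $n=\lceil\sqrt d\,\rceil$ and $\phi(P)=P^{\otimes n}$. Bob measures each copy in his basis and reports a most frequent outcome. The vector $(\tr PQ_i)_i$ is uniformly distributed on the simplex. Hence the vector of outcome counts $(n_i)_i$ is uniformly distributed on its $\binom{d+n-1}n$ possible values. The conditional mean of $\tr PQ_i$ given the outcomes is $(n_i+1)/(d+n)$. The probability that no outcome is repeated is
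$$
\pi_0=\prod_{j=0}^{n-1}\frac{d-j}{d+j}\longrightarrow\frac1e.
$$
So the score is at least $d(3-\pi_0)/(d+n)-1$, which tends to $2-1/e$. This completes the proof of Theorem \ref{main}. \qed

\subsection{The proof of Theorem \ref{wig}}

The inequality follows from Theorem \ref{main} with $m=d$ and the next claim.

\begin{claim}
If $\cK=\cH$, then $\Fd(\phi)\le\Theta\big(\sqrt{F(\phi)}\big)+Cd^{-1/4}$.
\end{claim}

\begin{proof}
Let $\Lambda$ be a decoder. The spectral decompositions of $X$ and $Y$ in \eqref{choi} give
$$
\Lambda(zz^*)=\sum_iq_i\beta_i\beta_i^*,\qquad q_i>0,
$$
where each $\beta_i$ is of one of the two types $V_iz$ and $V_i\bar z$. Here $\tr V_i^*V_j=d\,\delta_{ij}$ for indices of the same type. Also $\sum_iq_iV_iV_i^*=I$, and hence $\sum_iq_i=1$.

Let $z$ be a uniform unit vector, $P=zz^*$, and $a_i=\E\,\beta_i^*\phi(P)\beta_i$. We have to estimate $\sum_iq_ia_i$. The contraction $\sqrt{q_i}V_i$ is a convex combination of unitaries, and $a_i$ is a convex quadratic function of $V_i$. Thus
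\begin{equation}\label{qa}
q_ia_i\le F(\phi).
\end{equation}

By \eqref{mom2}, for all $i$ and $j$,
$$
\E|\beta_i^*\beta_j-\delta_{ij}|^2\le2d^{-2}\tr(V_iV_i^*V_jV_j^*).
$$
Suppose that $c_i\ge0$ and $\sum_ic_iV_iV_i^*\le\ell I$. The Gram matrix of the vectors $\sqrt{c_i}\beta_i$ then has mean squared Hilbert--Schmidt distance at most $2\ell^2/d$ from $\operatorname{diag}(c_i)$. Its operator norm equals that of $\sum_ic_i\beta_i\beta_i^*$. Consequently,
\begin{equation}\label{gram}
\sum_ic_ia_i\le\E\Big\|\sum_ic_i\beta_i\beta_i^*\Big\|\le\max_ic_i+\ell\sqrt{2/d}.
\end{equation}

Let $\theta=d^{-1/4}$. Apply \eqref{gram} first with $c_i=q_i\mathbf 1_{q_i\le\theta}$ and $\ell=1$, and then with $c_i=\mathbf 1_{q_i>\theta}$ and $\ell=1/\theta$. We obtain
$$
\sum_{q_i\le\theta}q_ia_i\le\theta+\sqrt{2/d},\qquad
\sum_{q_i>\theta}a_i\le1+\sqrt2\,\theta.
$$
For $q_i>\theta$, put $r_i=\big(q_ia_i/(1+\sqrt2\,\theta)\big)^{1/2}$. Then $r_i\le\sqrt{F(\phi)}$ by \eqref{qa}, and $\sum_ir_i\le1$ by the Cauchy--Schwarz inequality. Hence
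$$
\sum_{q_i>\theta}q_ia_i\le(1+\sqrt2\,\theta)\,\Theta\big(\sqrt{F(\phi)}\big),
$$
and the claim follows.
\end{proof}

It remains to prove optimality. Let $p_1\ge\dots\ge p_N>0$ consist of $\lfloor1/p\rfloor$ copies of $p$, followed by the remainder $1-\lfloor1/p\rfloor p$ if it is nonzero. For large $d$, choose positive integers $d_1\ge\dots\ge d_N$ with sum $d$ and $d_i/d\to p_i$. Decompose $\cH$ as an orthogonal sum of subspaces $\cH_i$ of dimensions $d_i$.

Let $\Pi_i$ be the projection onto the span of the first $d_i$ basis vectors $e_j$, and let $V_i$ be a partial isometry from that span onto $\cH_i$. For almost every unit vector $z$, put $z_i=\Pi_iz/|\Pi_iz|$ and
$$
\phi(zz^*)=\sum_i\frac{d_i}d\,V_iz_iz_i^*V_i^*.
$$
Then $\E\phi(P)=I/d$.

For $Q=ww^*$, define $w_i$ in the same way. We have
\begin{gather*}
\tr\phi(P)\phi(Q)=\sum_i(d_i/d)^2|z_i^*w_i|^2,\\
\E[\tr PQ\mid z_i,w_i]=(d_i/d)^2|z_i^*w_i|^2+(d-d_i)/d^2.
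\end{gather*}
The variance formula \eqref{mom1} in dimension $d_i$ therefore gives
$$
s(\phi,\phi)=\sum_i\Big(\frac{d_i}d\Big)^2\frac{d_i-1}{d_i+1}\longrightarrow\sum_ip_i^2=\Theta(p).
$$

By \eqref{mom2}, the mean trace-norm distance between $\phi(P)$ and $\sum_iV_iPV_i^*$ tends to zero. So, up to $o(1)$ uniformly in $U$, the mean fidelity with $UPU^*$ is $0$ for antiunitary $U$, and $d^{-2}\sum_i|\tr U^*V_i|^2$ for unitary $U$. For each $j$, the nonzero vectors among the $V_ie_j$ are orthonormal. Hence
$$
\sum_i|\tr U^*V_i|^2\le d_1\sum_{j\le d_1}\sum_i|\langle Ue_j,V_ie_j\rangle|^2\le d_1^2.
$$
Equality holds when $U$ extends $V_1$. Thus $F(\phi)\to p^2$.

Finally, $\E\phi(P)$, $s(\phi,\phi)$ and $F(\phi)$ depend only on the matrix $\E\,P\otimes\phi(P)$. The uniform measure has no atoms, so the Dvoretzky--Wald--Wolfowitz theorem \cite{dww} applies. It says that a mixture of finitely many integrable vector-valued functions has the same integral as some measurable selection from them. We can thus choose an index $i=i(P)$ so that the pure state $V_iz_iz_i^*V_i^*$ gives the same matrix. This defines $\phi_d$. \qed

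\subsection{The proof of Corollary \ref{unif}}

We have $(\log d)^{1/3}d^{-1/6}\le Cd^{-1/7}\le CF(\phi)^{1/7}$. So Theorem \ref{wig} gives $r\le CF(\phi)^{1/7}$.

Let $(E_\alpha)$ be an orthonormal basis of the traceless self-adjoint operators. By \eqref{mom1}, the functions $\chi_\alpha(P)=\sqrt{d(d+1)}\tr PE_\alpha$ are orthonormal and have mean zero. Put $\hat\phi_\alpha=\E\chi_\alpha\phi$ and $\hat\psi_\alpha=\E\chi_\alpha\psi$. Then
$$
r=\frac d{d-1}\sum_\alpha\tr\hat\phi_\alpha\hat\psi_\alpha.
$$
Bessel's inequality gives
$$
\sum_\alpha\|\hat\phi_\alpha\|_2^2\le\E\|\phi(P)-I/d\|_2^2=\E\tr\phi(P)^2-\frac1d\le1-\frac1d.
$$
The same holds for $\psi$, because $\E\tr\psi(Q)^2\le\E\tr\psi(Q)=1$. Hence $r\le1$.

If $r=1$, then $\phi(P)$ is pure and equals $I/d+\sum_\alpha\chi_\alpha(P)\hat\phi_\alpha$ almost everywhere. So $\phi$ agrees almost everywhere with a linear map $L$ satisfying $L(I)=I$. By continuity, $L$ maps all of $\cP_1(\cH)$ into $\cP_1(\cH)$. Rank-one projections with sum $I$ are mutually orthogonal, so the spectral theorem shows that $L$ preserves the Hilbert--Schmidt norm of self-adjoint operators. Hence it preserves transition probabilities. Wigner's theorem \cite{geher} gives $F(\phi)=1$.

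For fixed $d$, both $r$ and $F$ are continuous functions of the pair of matrices $\E\,P\otimes\phi(P)$ and $\E\,Q\otimes\psi(Q)$. These pairs form a compact set, since the encodings and the tests form weak$^*$ compact subsets of $L^\infty$. So the last assertion holds in each dimension, with some $\delta_d>0$. By Theorem \ref{wig}, one $\delta>0$ works for all $d\ge d_0(\varepsilon)$. Taking the minimum of finitely many positive numbers finishes the proof. \qed

\subsection{The proof of Corollary \ref{divcor}}

Let $r$ be the correlation coefficient of $\tr PQ$ and $\tr\phi(P)\phi(Q)$. These two variables have the same distribution, and $r=s(\phi,\phi)+O(1/d)$. In the Bregman case, \eqref{breg} shows that $\varrho=r$.

In the Jensen case, \eqref{jen} gives
$$
J_f(P,Q)=\mathrm{const}-\tfrac14f''(\tfrac12)\,p+O_f(p^2)
$$
uniformly in $p=\tr PQ\in[0,1]$. The standard deviation of $p$ is of order $1/d$, while $\E p^4\le24/d^4$. Hence $\varrho=r+O_f(1/d)$.

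Both estimates now follow from Theorem \ref{wig}, Corollary \ref{unif} and $F(\phi)\ge1/d$. \qed

\end{document}
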